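\documentclass[11pt, a4paper, twoside]{amsart}

\usepackage{amsthm, amsmath, amssymb, times}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\expec{{\mathbb E}}
\def\prob{{\mathbb P}}
\def\ind{{\mathbf 1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Strong MAP estimates for non-Gaussian series priors]{Strong maximum a posteriori estimates for non-Gaussian series priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximum a posteriori (MAP) estimates are computed by minimizing a Tikhonov functional, but in infinite dimensions they are defined through small ball probabilities. For differentiable convex priors and linear problems, Helin and Burger identified the minimizers with weak MAP estimates and asked whether these are MAP estimates in the strong sense.

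We settle this question for priors given by random series with independent, identically distributed coefficients. Among all continuous log-concave coefficient densities we determine those for which MAP estimates always exist. The criterion consists of symmetry and two one-dimensional inequalities. Under it the MAP estimates are exactly the minimizers, in any separable Banach space and for non-linear problems. The same conclusion holds for Gaussian scale mixtures, including Cauchy priors and Besov priors with $0<p\leq 2$.

For every $p>2$ the conclusion fails, and we characterize the minimizers that remain MAP estimates. For a $B^s_p(\T^d)$ prior on $B^t_p(\T^d)$, all linear problems with Gaussian noise have a MAP estimate if and only if $p\leq 3+2(s-t)/d-2/p$. Above this threshold there is a posterior which satisfies all assumptions of Helin and Burger and has a weak MAP estimate, but no MAP estimate.
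\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The outcome of Bayesian inversion is a posterior distribution, and its most widely used summary is the maximum a posteriori (MAP) estimate. In practice this estimate is obtained by minimizing $F=\Phi+J$, where $\Phi$ is the negative log-likelihood and $J$ is the formal negative log-density of the prior. A function space carries no Lebesgue measure, and Dashti, Law, Stuart and Voss \cite{DLSV13} therefore defined a MAP estimate as a centre of small balls of asymptotically maximal probability. Does such a point exist, and is it the point that one computes?

Helin and Burger \cite{HB15} treated non-Gaussian priors by relaxing the definition. A weak MAP estimate competes only with its translates along a dense subspace, one translate at a time. Their main result \cite[Cor.~2]{HB15} identifies the weak MAP estimates with the minimizers of $F$ when the problem is linear, the noise is Gaussian, and the prior is convex with continuous and exponentially integrable logarithmic derivatives. They asked under which conditions a weak MAP estimate is a MAP estimate in the original, strong sense.

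For Gaussian priors the answer is now known. After \cite{DLSV13,Kre23,KW23}, Lambley \cite{Lam23} proved on arbitrary separable Banach spaces that MAP estimates exist and coincide with the minimizers, and he suggested an extension to $p$-exponential priors. Outside the Gaussian class the results are more special. The Besov prior with $p=1$ was treated in \cite{ABDH18}, on the space $B^t_1$, and the angular central Gaussian prior on a sphere in \cite{LST26}. Ayanbayev, Klebanov, Lie and Sullivan \cite{AKLS1,AKLS2} derived Onsager--Machlup functionals for product measures on weighted sequence spaces, among them Cauchy priors and Besov priors with $1\leq p\leq2$. This yields weak MAP estimates with respect to all translates. Lie and Sullivan \cite{LS18} gave a uniformity condition under which weak estimates are strong, and general measures which separate the various notions are constructed in \cite{LS18,CHKP19,KLS}. To our knowledge it has remained open whether the notions differ under the assumptions of \cite{HB15}, and for which product priors they agree.

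In this work the prior is the law of a random series $\sum_k\xi_k\phi_k$ in a separable Banach space, with independent coefficients of density $\rho=\rho(0)e^{-V}$. Our main result (Theorems \ref{thm:variational} and \ref{thm:classification}) is a classification. Let $\rho$ be continuous, log-concave and centred. Then MAP estimates exist for all such series and all bounded continuous $\Phi$ if and only if $\rho$ is even and, for some $c>0$,
\begin{equation}
\label{eq:criterion}
V(\theta y)\geq c\,\theta^2V(y)
\quad\textrm{and}\quad
V(y)\geq c\left(1-\int_\R\sqrt{\rho(x+y)\rho(x-y)}\,dx\right)
\end{equation}
for all $0<\theta\leq1$ and all small $y>0$. In that case the MAP estimates are exactly the minimizers of $F$, also for unbounded $\Phi$. Neither differentiability of the prior nor linearity of the problem is needed, and the norm is arbitrary. The same conclusion holds when $\rho$ is a scale mixture of Gaussians, where the prior need not be convex. This contains the Gaussian theorem of \cite{Lam23} and covers Cauchy priors and all Besov priors with $0<p\leq2$.

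Besov priors with $p>2$ violate \eqref{eq:criterion}. For them we show that a minimizer is a MAP estimate precisely when it satisfies an additional smoothness condition (Theorem \ref{thm:besov_regular}), and we find the threshold at which this condition ceases to be automatic in linear problems (Theorem \ref{thm:threshold}). Beyond the threshold we obtain a posterior within the framework of \cite{HB15} that has only a weak MAP estimate. Thus the word ``weak'' cannot be removed from the result of \cite{HB15} in its full generality.

The overall scheme, in which one extracts convergent subsequences from almost optimal centres, comes from \cite{DLSV13,KW23,Lam23}. There, compactness rests on a quantitative form of Anderson's inequality; a version for $B^s_p$ priors on $B^t_p$ with $1\leq p\leq2$ appears in \cite{LS23}. We prove inequalities of this type for arbitrary norms. They are reduced to one dimension by combining the classical theorems of Anderson \cite{And55} and Kanter \cite{Kan77}.

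Section \ref{sec:prelim} introduces the setting and the comparison principle. The small ball estimates are proved in Section \ref{sec:balls}, and Section \ref{sec:variational} contains the variational characterization and the classification. Sections \ref{sec:besov} and \ref{sec:skew} are devoted to the Besov prior and to a skewed convex prior.

\section{Preliminaries}
\label{sec:prelim}

Let $X$ be an infinite-dimensional separable real Banach space. We write $B_\epsilon(u)$ for the open ball and $B_\epsilon=B_\epsilon(0)$. Given a prior $\lambda$, the posterior is
\begin{equation*}
\mu(du)=Z^{-1}e^{-\Phi(u)}\lambda(du),
\end{equation*}
where the potential $\Phi:X\to\R$ is always continuous and $Z=\int e^{-\Phi}d\lambda<\infty$. A \emph{linear problem} is one with $\Phi(u)=\frac12|Au-m|^2$, where $A:X\to\R^M$ is bounded and linear and $m\in\R^M$. The letters $c$ and $C$ denote positive constants whose values may change.

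\begin{definition}
\label{def:map}
Let $M^\epsilon=\sup_{u\in X}\mu(B_\epsilon(u))$ and let $E\subset X$ be a dense subspace. A point $\hat u\in X$ is
\begin{itemize}
\item[(i)] a \emph{MAP estimate} if $\mu(B_\epsilon(\hat u))/M^\epsilon\to1$ as $\epsilon\to0$;
\item[(ii)] an \emph{$E$-weak MAP estimate} if $\hat u\in{\rm supp}(\mu)$ and
$$\limsup_{\epsilon\to0}\frac{\mu(B_\epsilon(\hat u-h))}{\mu(B_\epsilon(\hat u))}\leq1\quad\textrm{for all }h\in E;$$
\item[(iii)] a \emph{generalized MAP estimate} if for every sequence $\epsilon_j\to0$ there are $u^j\to\hat u$ with $\mu(B_{\epsilon_j}(u^j))/M^{\epsilon_j}\to1$.
\end{itemize}
\end{definition}

These notions are from \cite{DLSV13}, \cite{HB15} and \cite{CHKP19}, respectively. The upper limit in (ii) follows \cite{AKLS1}. Evidently (i) implies (ii) and (iii).

\begin{definition}
Let $\phi_k\in X$ and $\phi_k^*\in X^*$, $k\geq1$, be biorthogonal sequences such that $E_0={\rm span}\{\phi_k\}$ is dense and the $\phi_k^*$ separate points. Let $\xi,\xi_1,\xi_2,\dots$ be independent with a continuous density $\rho$. If $U=\sum_k\xi_k\phi_k$ converges in $X$ almost surely, its law $\lambda$ is called a \emph{series prior} with coefficient density $\rho$.
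\end{definition}

We put $u_k=\phi_k^*(u)$, $P_nu=\sum_{k\leq n}u_k\phi_k$ and $U_n=P_nU$. The $\phi_k$ are not required to form a Schauder basis.

A function $g\geq0$ on $\R$ is \emph{unimodal} if its superlevel sets are intervals. For even unimodal $\rho$ we define
\begin{equation*}
V=\log\frac{\rho(0)}{\rho},\qquad J(u)=\sum_{k=1}^\infty V(u_k),\qquad F=\Phi+J.
\end{equation*}
The functional $J:X\to[0,\infty]$ is lower semicontinuous. We also need
\begin{equation*}
\bar\rho_y(x)=\sqrt{\rho(x+y)\rho(x-y)},\qquad H(y)=1-\int_\R\bar\rho_y(x)\,dx .
\end{equation*}
Thus $H(y)$ is the squared Hellinger distance between two translates of $\rho$, and it is positive for $y\neq0$. We consider three classes of series priors.
\begin{itemize}
\item[(L)] The density $\rho$ is even and log-concave. Moreover, there are $c,y_0>0$ with $V(y_0)<\infty$ such that $V(\theta y)\geq c\theta^2V(y)$ and $V(y)\geq cH(y)$ for all $0<y\leq y_0$ and $0<\theta\leq1$.
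\item[(G)] The variable $\xi$ has the law of $\sigma\zeta$, where $\zeta$ is standard normal and $\sigma>0$ is an independent random variable.
\item[(P)] We have $\rho(x)\propto\exp(-|x|^p)$ with $p>2$, and the map $(c_k)\mapsto\sum_kc_k\phi_k$ extends to a compact operator $\ell^p\to X$.
\end{itemize}
We set $\gamma=1$ in case (L) and $\gamma=p$ in case (P). In case (G), $\gamma\geq0$ is any number such that $\expec\exp(\eta\norm U^\gamma)<\infty$ for some $\eta>0$. The assumption on the potential is that
\begin{itemize}
\item[(B)] $\Phi+\eta\norm{\cdot}^\gamma$ is bounded below for every $\eta>0$.
\end{itemize}
It holds whenever $\Phi$ is bounded below.

\begin{example}
If $\rho$ has finite Fisher information, then $H(y)\leq Cy^2$. The second inequality in (L) then follows from the first, provided that $V(y_0)>0$. For instance, $V(x)=|x|+x^2$ and $V(x)=x^2+x^4$ satisfy (L). Class (G) contains the Student and symmetric stable laws and the densities proportional to $\exp(-|x|^p)$ with $0<p\leq2$, see \cite{ENT18}.
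\end{example}

\begin{example}
Every centred Gaussian measure with full support on $X$ is a series prior of class (G). To see this, orthonormalize in $L^2(\lambda)$ a sequence of functionals that separates points, and let $\phi_k$ be the image of the resulting $\phi_k^*$ under the covariance operator \cite[Thm.~3.5.1]{Bog98}. Fernique's theorem allows $\gamma=2$, and (B) is then the assumption of \cite[Thm.~1.1]{Lam23}.
\end{example}

Two classical facts are used below. If $\rho$ is log-concave, then $\lambda$ is a convex (that is, log-concave) measure and $\norm U$ has finite moments of all orders \cite{Bor74}. By Harris' inequality \cite{Har60}, two bounded functions of finitely many independent real random variables have non-positive covariance if one is non-decreasing and the other non-increasing in each variable.

Let us now state the comparison principle. For an integrable unimodal $g$, the rearrangement $g^*$ is obtained by moving each superlevel interval so that it is centred at the origin. For even unimodal $w$ we write $g\prec w$ if $\int_{-r}^rg^*\leq\int_{-r}^rw$ for all $r>0$. Finally, let
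\begin{equation*}
Q_\epsilon(u;g_1,\dots,g_n)=\int_{\R^n}\ind\Big\{\sum_{k\leq n}y_k\phi_k\in B_\epsilon(u)\Big\}\prod_{k\leq n}g_k(y_k)\,dy,
\end{equation*}
so that $Q_\epsilon(u;\rho,\dots,\rho)=\prob(U_n\in B_\epsilon(u))$. The next lemma combines the results of \cite{And55} and \cite{Kan77}. We include its short proof.

\begin{lemma}
\label{lem:comparison}
If $g_k\prec w_k$ for $k\leq n$, then for all $u\in X$ and $\epsilon>0$
$$Q_\epsilon(u;g_1,\dots,g_n)\leq Q_\epsilon(0;w_1,\dots,w_n).$$
\end{lemma}

\begin{proof}
First let $w_k=g_k^*$. By the layer cake formula we may assume that the $g_k$ are indicators of intervals, and after changing $u$, that their product is the indicator of a centred box $R$. The set $K_u=\{y\in R:\sum y_k\phi_k\in B_\epsilon(u)\}$ is convex and $\frac12(K_u-K_u)\subset K_0$. Hence $|K_u|\leq|K_0|$ by the Brunn--Minkowski inequality.

Now let $u=0$ and let all functions be even and unimodal. Integrating out every variable except $y_k$ leaves an even unimodal function of $y_k$, since this function is a mixture of section volumes of symmetric convex sets. It is therefore a mixture of indicators of centred intervals, and replacing $g_k^*$ by $w_k$ does not decrease the integral. We do this for each $k$ in turn.
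\end{proof}

\begin{lemma}
\label{lem:limit}
Let $u^n\to u$ and $v^n\to v$ in $X$. Suppose that $\prob(U_n\in B_{\epsilon'}(u^n))\leq\kappa\,\prob(U_n\in B_{\epsilon'}(v^n))$ for all $\epsilon'<\epsilon$ and all large $n$. Then $\lambda(B_\epsilon(u))\leq\kappa\,\lambda(B_\epsilon(v))$.
\end{lemma}

\begin{proof}
Since $U_n\to U$ almost surely, we get $\prob(\norm{U-u}<\epsilon')\leq\kappa\,\prob(\norm{U-v}\leq\epsilon')$. Let $\epsilon'\uparrow\epsilon$.
\end{proof}

For even unimodal $\rho$ the two lemmas give $\lambda(B_\epsilon(u))\leq\lambda(B_\epsilon)$. By separability, $\lambda(B_\epsilon)>0$.

\section{Small balls with moving centres}
\label{sec:balls}

In this section $\rho$ is even and unimodal. We compare $J$ with
\begin{equation*}
I_\epsilon(u)=-\log\frac{\lambda(B_\epsilon(u))}{\lambda(B_\epsilon)}\in[0,\infty].
\end{equation*}
For fixed centres in weighted sequence spaces, a lower bound like the one in the next lemma is found in \cite{AKLS2}.

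\begin{lemma}
\label{lem:liminf}
The following claims hold.
\begin{itemize}
\item[(1)] If $u\in{\rm supp}(\lambda)$, $\rho(u_k)>0$ for all $k$, and $h\in E_0$, then
$$\lim_{\epsilon\to0}\big(I_\epsilon(u+h)-I_\epsilon(u)\big)=\sum_k\big(V(u_k+h_k)-V(u_k)\big).$$
In particular, $I_\epsilon(h)\to J(h)$.
\item[(2)] If $\epsilon_j\to0$ and $u^j\to u$, then $\liminf_jI_{\epsilon_j}(u^j)\geq J(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $\epsilon$, a translation in finitely many coordinates shows that $\lambda(B_\epsilon(u+h))$ is the integral of $\prod_{k:h_k\neq0}\rho(v_k+h_k)/\rho(v_k)$ over $B_\epsilon(u)$ with respect to $\lambda(dv)$. The integrand is continuous at $u$, which gives (1).

For (2), fix $n_0$ and $\eta>0$ with $\rho(\eta)>0$. When $j$ is large, all $v\in B_{\epsilon_j}(u^j)$ satisfy $|v_k-u_k|<\eta$ for $k\leq n_0$. In these coordinates we may bound $\rho$ by
$$g_k=b_k\ind_{(u_k-\eta,u_k+\eta)}\prec\frac{b_k}{\rho(\eta)}\,\rho,\qquad b_k=\rho\big((|u_k|-\eta)_+\big).$$
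Lemmas \ref{lem:comparison} and \ref{lem:limit} give $I_{\epsilon_j}(u^j)\geq\sum_{k\leq n_0}\big(V((|u_k|-\eta)_+)-V(\eta)\big)$. Let $j\to\infty$, then $\eta\to0$ and $n_0\to\infty$.
\end{proof}

The key estimate concerns balls that lie in a half-space. Its constants do not depend on the radius. For $f\in X^*$ we denote by $|f|_r$ the $\ell^r$ norm of the sequence $(f(\phi_k))_k$, and $p'=p/(p-1)$.

\begin{proposition}
\label{prop:halfspace}
If $f\in X^*$ and $f\geq1$ on $B_\epsilon(u)$, then $\lambda(B_\epsilon(u))\leq\kappa(f)\lambda(B_\epsilon)$, where
\begin{equation*}
\kappa(f)=\begin{cases}
C\exp(-c/|f|_2)&\textrm{in case (L)},\\
2\,\prob(|f(U)|\geq1/2)&\textrm{in case (G)},\\
\exp\big(-(2|f|_{p'})^{-p}\big)&\textrm{in case (P)},
\end{cases}
\end{equation*}
and $c,C$ depend only on $\rho$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:limit} it is enough to consider $U_n$. Put $g_a(x)=e^{ax}\rho(x)$. For any $\tau>0$ we have
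\begin{equation}
\label{eq:tilt}
\prob(U_n\in B_\epsilon(u))\leq e^{-\tau}Q_\epsilon(u;g_{a_1},\dots,g_{a_n}),\qquad a_k=\tau f(\phi_k).
\end{equation}

Suppose that $\rho$ is log-concave. Since $g_{-a}^*=g_a^*$, it suffices to estimate $g_a^*$ for $a>0$. Assume that $g_a$ is integrable and let $r>0$. If $\rho(r)=0$, then $g_a^*(r)=0$. Otherwise let $z$ maximize $\int_{z-r}^{z+r}g_a$. Then $g_a(z-r)=g_a(z+r)$, and this value is positive because the support of $\rho$ is longer than $2r$. By log-concavity $g_a$ does not exceed this value outside $[z-r,z+r]$. Taking the geometric mean of the two endpoint values, we obtain
\begin{equation}
\label{eq:rearranged}
g_a^*(r)\leq e^{az}\bar\rho_z(r),\qquad 2ar=V(z+r)-V(z-r).
\end{equation}
The second identity forces $z>0$.

\emph{Case} (P). Clarkson's inequality $|r+z|^p+|r-z|^p\geq2r^p+2z^p$ gives $g_a^*(r)\leq\exp(az-z^p)\rho(r)\leq\exp(a^{p'})\rho(r)$. By \eqref{eq:tilt} and Lemma \ref{lem:comparison}, the ratio of the two ball probabilities is at most $\exp(-\tau+(\tau|f|_{p'})^{p'})$. The choice $\tau=2(2|f|_{p'})^{-p}$ yields the claim.

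\emph{Case} (L). We have $V(y_0)\geq cH(y_0)>0$. The first inequality in (L) and convexity then give $V(x)\geq c_1\min(x^2,|x|)$ on $\R$. Let $a<c_1/2$ and $\bar r=\max(z,r)$. By \eqref{eq:rearranged} and convexity,
$$2ar\geq V(z+r)-V(\bar r)\geq\min(z,r)\frac{V(\bar r)}{\bar r}\geq c_1\min(z,r)\min(\bar r,1).$$
Considering $z\geq r$ and $z<r$ separately, we find $z\leq2a(1+r)/c_1$. Since $\bar\rho_z\leq\rho$, it follows that $g_a^*(x)\leq\rho(x)\exp(2a^2(1+|x|)/c_1)$. The exponential factor increases with $|x|$, so its $\rho$-average over a centred interval is at most its $\rho$-average over $\R$. As $\xi$ has an exponential moment, there is $a_0>0$ such that $g_a\prec e^{Ca^2}\rho$ for $|a|\leq a_0$. Now take $\tau=a_0/|f|_2$ in \eqref{eq:tilt}.

\emph{Case} (G). As in \cite{ENT18}, we condition on the scales. Write $\xi_k=\sigma_k\zeta_k$, let $\prob_\sigma$ be the probability given $\sigma_1,\dots,\sigma_n$, and set $v_n=\sum_{k\leq n}\sigma_k^2f(\phi_k)^2$. Multiplying a centred normal density of variance $\sigma^2$ by $e^{ax}$ produces a translate of it times $e^{a^2\sigma^2/2}$. Thus \eqref{eq:tilt} and Lemma \ref{lem:comparison}, optimized over $\tau$, give
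$$\prob_\sigma(U_n\in B_\epsilon(u))\leq e^{-1/(2v_n)}\,\prob_\sigma(U_n\in B_\epsilon).$$
The first factor is non-decreasing in each $\sigma_k$, and the second is non-increasing by Lemma \ref{lem:comparison}. Harris' inequality therefore bounds the ratio of the unconditional probabilities by $\expec e^{-1/(2v_n)}$. With independent standard normal $\zeta,\zeta'$,
$$\expec e^{-1/(2v_n)}=\prob\big(v_n(\zeta^2+\zeta'^2)\geq1\big)\leq2\,\prob(v_n\zeta^2\geq1/4)=2\,\prob(|f(U_n)|\geq1/2).$$
The last expression is non-decreasing in $n$, because $v_n$ is, and its limit is at most $\kappa(f)$.
\end{proof}

\begin{proposition}
\label{prop:compact}
Assume (L), (G) or (P).
\begin{itemize}
\item[(1)] We have $I_\epsilon(u)\geq c\norm u^\gamma-C$ for all $u\in X$ and $\epsilon\leq1$.
\item[(2)] If $\epsilon_j\to0$ and $\sup_jI_{\epsilon_j}(u^j)<\infty$, then $(u^j)$ is relatively compact in $X$.
\item[(3)] If $J(h)<\infty$, then $P_nh\to h$.
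\end{itemize}
\end{proposition}

\begin{proof}
In case (L) we have $|f|_2^2\,\expec\xi^2\leq\expec f(U)^2\leq C\norm f^2$. In case (P) the map $f\mapsto(f(\phi_k))_k\in\ell^{p'}$ is the adjoint of a compact operator. For $\norm u\geq2$, choose $f$ with $f(u)=2$ and $\norm f=2/\norm u$. Then $f\geq1$ on $B_1(u)$, and (1) follows from Proposition \ref{prop:halfspace}, using Markov's inequality in case (G).

Next, $\kappa(f_n)\to0$ whenever $f_n\to0$ in the weak-$*$ topology. This follows from dominated convergence in cases (L) and (G), and from compactness in case (P). Suppose that $(u^j)$ in (2) is not relatively compact. We claim that there are a subsequence $u^{j_n}$ and a weak-$*$ null sequence $f_n$ with $f_n(u^{j_n})=2$. This is clear if $(u^j)$ is unbounded. Otherwise there is $\eta>0$ such that, for each $n$, infinitely many $u^j$ have distance more than $\eta$ from ${\rm span}\{\phi_1,\dots,\phi_n\}$. The Hahn--Banach theorem then gives $f_n$ vanishing on this span, with $\norm{f_n}\leq2/\eta$ and $f_n(u^{j_n})=2$, and the claim follows since $E_0$ is dense. For large $n$ we have $f_n\geq1$ on $B_{\epsilon_{j_n}}(u^{j_n})$. Hence $I_{\epsilon_{j_n}}(u^{j_n})\to\infty$, a contradiction.

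For (3), Lemma \ref{lem:liminf} provides $\epsilon_n\to0$ with $I_{\epsilon_n}(P_nh)\leq J(h)+1$. By (2) the sequence $(P_nh)$ is relatively compact. Each of its limit points has the same coordinates as $h$ and so equals $h$.
\end{proof}

It remains to bound $I_\epsilon$ from above at a fixed centre. This is where the three classes behave differently.

\begin{definition}
A point $h\in X$ is \emph{regular} if $J(h)<\infty$ and $I_\epsilon(h)\to J(h)$ as $\epsilon\to0$.
\end{definition}

\begin{proposition}
\label{prop:regular}
In cases (L) and (G), every $h$ with $J(h)<\infty$ is regular. In case (P), every $h$ with $\sum_kh_k^2<\infty$ is regular.
\end{proposition}

\begin{proof}
In view of Lemma \ref{lem:liminf} we need only show that $\limsup I_\epsilon(h)\leq J(h)$. We start with a symmetrization, which is standard for Gaussian measures and was used for $p$-exponential measures in \cite{ADH21}. The balls around $P_nh$ and $-P_nh$ have equal probability. Translating both to the origin and comparing arithmetic and geometric means gives
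\begin{equation}
\label{eq:symmetrized}
\prob(U_n\in B_\epsilon(P_nh))\geq Q_\epsilon(0;\bar\rho_{h_1},\dots,\bar\rho_{h_n}).
\end{equation}
Since $P_nh\to h$, Lemma \ref{lem:limit} is available.

In case (G), $x\mapsto\rho(\sqrt x)$ is a Laplace transform and hence log-convex. So $x\mapsto V(\sqrt x)$ is concave and subadditive, and
$$\tfrac12\big(V(x+y)+V(x-y)\big)\leq V\big(\sqrt{x^2+y^2}\big)\leq V(x)+V(y).$$
Thus $\bar\rho_y\geq e^{-V(y)}\rho$, and \eqref{eq:symmetrized} yields $I_\epsilon(h)\leq J(h)$.

In cases (L) and (P), $\bar\rho_y$ is even, log-concave and bounded by $\rho$. Define
$$\chi(y)=\sup_{r>0}\frac{\int_{-r}^r(\rho-\bar\rho_y)}{\int_{-r}^r\rho},\qquad\textrm{so that}\quad(1-\chi(y))\rho\prec\bar\rho_y.$$
Fix $n_0$. For $k\leq n_0$ the quotient $\bar\rho_{h_k}(v_k)/\rho(v_k)$ tends to $e^{-V(h_k)}$ uniformly in $v\in B_\epsilon$ as $\epsilon\to0$. Applying Lemma \ref{lem:comparison} to the remaining coordinates in \eqref{eq:symmetrized}, we get
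$$\limsup_{\epsilon\to0}I_\epsilon(h)\leq J(h)-\sum_{k>n_0}\log(1-\chi(h_k)).$$
As $h_k\to0$, it suffices to prove for small $y>0$ that $\chi(y)\leq CV(y)$ in case (L) and $\chi(y)\leq Cy^2$ in case (P).

Let $y\leq y_0/3$, with $y_0=1$ in case (P). For $r\geq y_0/3$ the quotient defining $\chi$ is at most $CH(y)$. For $r<y_0/3$ it is at most
$$\frac Cr\int_{-r}^rD(x)\,dx,\qquad D(x)=\tfrac12\big(V(x+y)+V(x-y)\big)-V(x).$$
In case (P) both bounds are $O(y^2)$, since $\rho$ has finite Fisher information and $V\in C^2$. In case (L) we have $H(y)\leq CV(y)$. If $r\leq y$, then $D\leq V(2y)\leq CV(y)$ on $[-r,r]$. If $r>y$, the slope of $V$ on $[0,2r]$ is at most $V(3r)/r$, and so
$$\frac1r\int_{-r}^rD(x)\,dx=\frac1r\int_0^y\big(V(r+x)-V(r-x)\big)dx\leq\frac{y^2}{r^2}V(3r)\leq CV(y)$$
by the first inequality in (L).
\end{proof}

\section{Variational characterization and classification of priors}
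\label{sec:variational}

We now turn to the posterior. For even unimodal $\rho$ set
\begin{equation*}
F_\epsilon(u)=-\log\frac{Z\mu(B_\epsilon(u))}{\lambda(B_\epsilon)}.
\end{equation*}
If $\epsilon_j\to0$ and $u^j\to u$, then $F_{\epsilon_j}(u^j)=\Phi(u)+I_{\epsilon_j}(u^j)+o(1)$ by continuity of $\Phi$. Hence Lemma \ref{lem:liminf} gives
\begin{equation}
\label{eq:gamma}
\liminf_{j\to\infty}F_{\epsilon_j}(u^j)\geq F(u),\qquad\lim_{\epsilon\to0}F_\epsilon(v)=F(v)\quad\textrm{for }v\in E_0.
\end{equation}

\begin{theorem}
\label{thm:variational}
Let $\lambda$ be a series prior of class (L), (G) or (P), and let $\Phi$ satisfy (B). Then $F$ has a minimizer, and the following claims hold.
\begin{itemize}
\item[(1)] The minimizers of $F$ are exactly the generalized MAP estimates. If $\rho>0$ and $(\phi_k)$ is a Schauder basis, they are also exactly the $E_0$-weak MAP estimates.
\item[(2)] The MAP estimates, the $X$-weak MAP estimates and the regular minimizers of $F$ coincide.
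\item[(3)] In cases (L) and (G), MAP estimates exist and are exactly the minimizers of $F$.
\end{itemize}
\end{theorem}

\begin{proof}
By (B) and Proposition \ref{prop:compact}(1) we have $F_\epsilon\geq\frac12I_\epsilon-C$ for $\epsilon\leq1$. By Proposition \ref{prop:compact}(3), $F(P_nu)\to F(u)$ whenever $J(u)<\infty$. Hence $\inf_{E_0}F=\inf F$, and \eqref{eq:gamma} gives $\limsup_{\epsilon\to0}\inf F_\epsilon\leq\inf F$.

Take any $\epsilon_j\to0$ and choose $u^j$ with $F_{\epsilon_j}(u^j)\leq\inf F_{\epsilon_j}+1/j$. By Proposition \ref{prop:compact}(2) a subsequence converges to some $u$, and along it $F(u)\leq\liminf\inf F_{\epsilon_j}$. It follows that $F$ attains its minimum and that
\begin{equation}
\label{eq:inf}
\lim_{\epsilon\to0}\inf_XF_\epsilon=\min_XF.
\end{equation}

(1) By \eqref{eq:inf}, $\hat u$ is a generalized MAP estimate if and only if for each $\epsilon_j\to0$ there are $u^j\to\hat u$ with $F_{\epsilon_j}(u^j)\to\min F$. Such a point is a minimizer by \eqref{eq:gamma}. For a minimizer we can take $u^j=P_{n(j)}\hat u$, where $n(j)\to\infty$ slowly enough.

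If $\rho>0$, then $\lambda$ has full support by Lemma \ref{lem:liminf}(1). The same lemma shows that $\hat u$ is $E_0$-weak if and only if
$$\Phi(\hat u+h)-\Phi(\hat u)+\sum_k\big(V(\hat u_k+h_k)-V(\hat u_k)\big)\geq0\quad\textrm{for all }h\in E_0.$$
Every minimizer has this property. Conversely, for $v\in E_0$ and large $n$, the choice $h=v-P_n\hat u$ gives $\Phi(v+\hat u-P_n\hat u)+J(v)\geq\Phi(\hat u)+J(P_n\hat u)$. For a Schauder basis we may let $n\to\infty$ and obtain $F(v)\geq F(\hat u)$.

(2) By \eqref{eq:inf}, $\hat u$ is a MAP estimate if and only if $F_\epsilon(\hat u)\to\min F$. By \eqref{eq:gamma} this means that $\hat u$ is a regular minimizer. If $\hat u$ is $X$-weak, then $\limsup F_\epsilon(\hat u)\leq F(v)$ for all $v\in E_0$, so that $F_\epsilon(\hat u)\to\min F$.

(3) This follows from (2) and Proposition \ref{prop:regular}.
\end{proof}

Our next aim is to show that no part of (L) can be dropped. There are two mechanisms that prevent the existence of a MAP estimate. The first is the presence of a point that is not regular.

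\begin{lemma}
\label{lem:irregular}
Let $\rho$ be even and unimodal. Suppose that $J(h)<\infty$, $P_nh\to h$ and $h$ is not regular. Then there is a bounded continuous $\Phi$ for which $\mu$ has no MAP estimate.
\end{lemma}

\begin{proof}
The function $\omega_0(r)=J(h)-\inf_{\norm{u-h}\leq r}J(u)$ is bounded and non-decreasing. It tends to $0$ as $r\to0$, since $J$ is lower semicontinuous. Put $\omega(0)=0$ and $\omega(r)=\min(r,1)+r^{-1}\int_r^{2r}\omega_0$. Then $\omega$ is bounded and continuous, and $\omega>\omega_0$ on $(0,\infty)$. For $\Phi(u)=\omega(\norm{u-h})$ the only minimizer of $F$ is $h$. By \eqref{eq:gamma}, a MAP estimate $\hat u$ would satisfy
$$F(\hat u)\leq\liminf_{\epsilon\to0}F_\epsilon(\hat u)\leq\limsup_{\epsilon\to0}F_\epsilon(\hat u)\leq\lim_{n\to\infty}F(P_nh)=F(h).$$
Then $\hat u=h$ and $h$ is regular, a contradiction.
\end{proof}

We use the following spaces. Let $K_j\subset\R^{n_j}$ be the open unit ball of a norm $\norm\cdot_{K_j}$, and let $\epsilon_j\to0$. Let $X$ consist of all sequences $u=(u^{(1)},u^{(2)},\dots)$ with $u^{(j)}\in\R^{n_j}$ and $\epsilon_j\|u^{(j)}\|_{K_j}\to0$, and put $\norm u=\max_j\epsilon_j\|u^{(j)}\|_{K_j}$. The $\phi_k$ are the unit vectors. If $\expec|\xi|<\infty$ and $\sum_k\norm{\phi_k}<\infty$, we obtain a series prior with
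\begin{equation}
\label{eq:product}
\lambda(B_\epsilon(u))=\prod_j\rho^{\otimes n_j}\big(u^{(j)}+(\epsilon/\epsilon_j)K_j\big).
\end{equation}
We denote by $X_0$ the space with $n_j=1$, $K_j=(-1,1)$ and $\epsilon_j=2^{-j}$. It exhibits the second mechanism, which is asymmetry.

\begin{lemma}
\label{lem:asymmetric}
Suppose that $\expec|\xi|<\infty$ and that $\rho$ is not symmetric about any point. Then no posterior on $X_0$ has a MAP estimate.
\end{lemma}

\begin{proof}
Suppose that $\hat u$ is a MAP estimate. Fix $r>0$ and $y\in\R$, and replace the $k$th coordinate of $\hat u$ by $y$. The resulting points converge to $\hat u$ as $k\to\infty$. We compare the balls of radius $2^{-k}r$ around these points and around $\hat u$. By \eqref{eq:product} and continuity of $\Phi$,
$$\limsup_{k\to\infty}\frac{\prob(|\xi-y|<r)}{\prob(|\xi-\hat u_k|<r)}\leq1.$$
Hence $(\hat u_k)$ is bounded, and any of its limit points $z$ maximizes $y\mapsto\prob(|\xi-y|<r)$ for every $r$. Differentiation gives $\rho(z+r)=\rho(z-r)$ for all $r>0$, a contradiction.
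\end{proof}

\begin{theorem}
\label{thm:classification}
Let $\rho$ be a continuous log-concave probability density with mean zero. The following claims are equivalent.
\begin{itemize}
\item[(i)] For every series prior with coefficient density $\rho$ and every bounded continuous $\Phi$, the posterior has a MAP estimate.
\item[(ii)] The density $\rho$ is even, and for every such prior and every $\Phi$ satisfying (B) with $\gamma=1$, MAP estimates exist and are exactly the minimizers of $F$.
\item[(iii)] The density $\rho$ satisfies (L).
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{thm:variational} shows that (iii) implies (ii), and (ii) implies (i). Assume (i). By Lemma \ref{lem:asymmetric}, $\rho$ is even. If (L) fails, then one of its two inequalities fails for every choice of $c$ and $y_0$. We show in Steps 2 and 3 that, for every $\eta>0$, there are then an integer $n$, an open unit ball $K$ of a norm on $\R^n$ and $z\in\R^n$ with
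\begin{equation}
\label{eq:block}
\sum_{k\leq n}V(z_k)\leq\eta,\qquad\rho^{\otimes n}(z+K)\leq\tfrac12\rho^{\otimes n}(K).
\end{equation}

\emph{Step 1: \eqref{eq:block} contradicts (i).} Choose $n_j,K_j,z^{(j)}$ for $\eta=2^{-j}$ and set $h=(z^{(1)},z^{(2)},\dots)$. Choose $\epsilon_j\to0$ so fast that $\sum_k(1+|h_k|)\norm{\phi_k}<\infty$. Then $J(h)<\infty$ and $P_nh\to h$. By \eqref{eq:product}, $I_\epsilon(h)$ is a sum over the blocks. The $j$th term is non-negative by Anderson's inequality, tends to $\sum_kV(z_k^{(j)})$ as $\epsilon\to0$, and is at least $\log2$ when $\epsilon=\epsilon_j$. Therefore $\liminf_jI_{\epsilon_j}(h)\geq J(h)+\log2$, and Lemma \ref{lem:irregular} applies.

\emph{Step 2: the first inequality fails.} There are $0<y\leq r$ with $V(r)>0$ for which both $r$ and $r^2V(y)/(y^2V(r))$ are as small as we wish. We may assume that $\rho(2r)\geq\rho(0)/2$. For $0\leq x\leq y$, convexity gives
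$$\rho(r-x)-\rho(r+x)\geq\rho(r+x)\big(V(r+x)-V(r)\big)\geq\rho(2r)\,xV(r)/r.$$
Integrating over $x$ and using $\prob(|\xi|<r)\leq2r\rho(0)$, we obtain
$$\prob(|\xi-y|<r)\leq(1-\beta)\,\prob(|\xi|<r),\qquad\beta=\frac{y^2V(r)}{8r^2}\leq1.$$
Take $n=\lceil1/\beta\rceil$, $K=(-r,r)^n$ and $z=(y,\dots,y)$. Then $(1-\beta)^n\leq\frac12$, and $nV(y)\leq2V(y)/\beta$ is arbitrarily small.

\emph{Step 3: the second inequality fails.} There is $y>0$ with $V(y)/H(y)$ as small as we wish. We construct a convex statistic that detects a shift by $y$ from $O(1/H(y))$ samples.

For $x\geq0$ let $R(x)=\prob(\xi>x)/\rho(x)$, with $R(x)=0$ if $\rho(x)=0$. By log-concavity $R$ is non-increasing, and $V'\leq1/R$ almost everywhere on $\{R>0\}$. Since $\rho$ is non-increasing on $[0,\infty)$, we also have $R(x)\leq2y+R(x+2y)$. Define
$$w(x)=\frac{\ind_{(0,\infty)}(x)}{\max(R(|x|),y)^2},\qquad W(x)=\int_0^xw,\qquad\alpha=\expec w(\xi)\in(0,y^{-2}].$$
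The function $w$ is bounded and non-decreasing, so $W$ is convex and Lipschitz.

Let $x>0$ and $\rho(x)>0$. If $R(x)\geq4y$, then $R\geq R(x)/2$ on $[x,x+2y]$, and so $V(x+2y)-V(x)\leq4y/R(x)$. If $R(x)<4y$, then $16y^2w(x)\geq1$. In both cases $(\sqrt{\rho(x)}-\sqrt{\rho(x+2y)})^2\leq16y^2w(x)\rho(x)$. Hence
\begin{equation}
\label{eq:hellinger}
H(y)=\int_{-y}^\infty\big(\sqrt{\rho(x)}-\sqrt{\rho(x+2y)}\big)^2dx\leq32y^2\alpha,
\end{equation}
where we used that the integrand at $x\in[-y,0]$ is at most its value at $-x$. Integration by parts and $w^2R^2\leq w$ give
$$\expec W(\xi)^2=2\int_0^\infty WwR\rho\,dx\leq2\big(\expec W(\xi)^2\big)^{1/2}\alpha^{1/2}.$$
Thus $\expec W(\xi)^2\leq4\alpha$. Moreover, $y^2\expec w(\xi)^2\leq\alpha$.

Let $n=\lceil400/(y^2\alpha)\rceil$, $b=\sqrt{n\alpha}$ and $T(x)=\sum_{k\leq n}(W(x_k)-\expec W(\xi))$ for $x\in\R^n$. The set
$$K=\{x\in\R^n:T(x)<10b,\ T(-x)<10b,\ \max_k|x_k|<L\}$$
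is open, bounded, symmetric and convex. Under $\rho^{\otimes n}$ the statistic $T$ has mean zero and standard deviation at most $2b$. Chebyshev's inequality gives $\rho^{\otimes n}(K)\geq9/10$ for large $L$. Put $z=(-y,\dots,-y)$. By convexity, every $x\in z+K$ satisfies
$$T(x)+y\sum_{k\leq n}w(x_k)\leq T(x-z)<10b.$$
The left-hand side has mean $ny\alpha\geq20b$ and standard deviation at most $3b$. Hence $\rho^{\otimes n}(z+K)\leq9/100$. Finally, \eqref{eq:hellinger} gives $nV(y)\leq CV(y)/H(y)$ with an absolute constant, and \eqref{eq:block} follows.
\end{proof}

\begin{remark}
A log-concave density can be discontinuous only at an endpoint of its support. Such a jump destroys the existence of MAP estimates already in one dimension, which was the motivation for the generalized estimates of \cite{CHKP19}.
\end{remark}

\section{Example 1: Besov prior}
\label{sec:besov}

Let $(\psi_k)$ be a sufficiently regular orthonormal wavelet basis of $L^2(\T^d)$. The $B^s_p$ prior of \cite{LSS09}, which we consider for all $0<p<\infty$, is the series prior with
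$$\rho(x)\propto\exp(-|x|^p),\qquad\phi_k=k^{-\frac sd-\frac12+\frac1p}\psi_k.$$
Here $J(u)=\sum_k|u_k|^p=\norm u_{B^s_p}^p$. Recall that $u_k$ is the coordinate with respect to $\phi_k$, not $\psi_k$. Case (G) of Theorem \ref{thm:variational} settles the range $p\leq2$.

\begin{corollary}
\label{cor:besov}
Let $0<p\leq2$, let $X$ be any separable Banach space on which the $B^s_p$ prior is a series prior, and let $\Phi$ satisfy (B). Then MAP estimates exist and are exactly the minimizers of $\Phi(u)+\norm u_{B^s_p}^p$.
\end{corollary}

For the rest of this section $p>2$ and $X=B^t_q(\T^d)$, where $1\leq q<\infty$ and $t<s-d/p$. In our coordinates the standard wavelet norm of $X$ is
\begin{equation}
\label{eq:norm}
\norm u^q=\sum_ka_k|u_k|^q,\qquad a_k=k^{-1-\delta q},\qquad\delta=\frac{s-t}d-\frac1p>0.
\end{equation}
Since $\sum a_k<\infty$, the prior is of class (P), also for any equivalent norm. We write
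$$\Lambda_j=\{k:2^j\leq k<2^{j+1}\},\qquad S_j(u)=\sum_{k\in\Lambda_j}u_k^2,\qquad j\geq0.$$
We need a rough small ball estimate of a standard type.

\begin{lemma}
\label{lem:smallball}
For $\epsilon\leq1$ we have $\lambda(B_\epsilon)\geq\exp(-C\epsilon^{-1/\delta})$.
\end{lemma}

\begin{proof}
The event that $|\xi_k|\leq(k/n)^{\delta+1/q}$ for all $k\leq n$ has probability at least $e^{-Cn}$, since $n!\geq(n/e)^n$. On this event $\sum_{k\leq n}a_k|\xi_k|^q\leq n^{-\delta q}$. By Markov's inequality, the independent event $\sum_{k>n}a_k|\xi_k|^q\leq Cn^{-\delta q}$ has probability at least $\frac12$. Take $n$ of order $\epsilon^{-1/\delta}$.
\end{proof}

\begin{theorem}
\label{thm:besov_regular}
Let $p>2$ and let $X$ carry the norm \eqref{eq:norm}. A point $h\in B^s_p(\T^d)$ is regular if and only if $S_j(h)\to0$. Consequently, if $\Phi$ satisfies (B), then $\hat u$ is a MAP estimate if and only if it minimizes $F$ and $S_j(\hat u)\to0$. Moreover, there is a bounded continuous $\Phi$ for which no MAP estimate exists.
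\end{theorem}

\begin{proof}
The last two claims follow from the first, by Theorem \ref{thm:variational} and by Lemma \ref{lem:irregular} with $h_k=k^{-1/2}$. Below, $\Psi(v)=\prob(\norm U^q<v)$.

\emph{Necessity.} Let $h$ be regular and consider
$$L_\theta(u)=\expec e^{-\theta\norm{U-u}^q}=\int_0^\infty\theta e^{-\theta v}\,\prob(\norm{U-u}^q<v)\,dv.$$
For fixed $v_0>0$ the range $v>v_0$ contributes at most $e^{-\theta v_0}$, whereas $L_\theta(0)\geq e^{-\theta v_0/2}\Psi(v_0/2)$. Regularity therefore implies $L_\theta(h)/L_\theta(0)\to e^{-J(h)}$ as $\theta\to\infty$. By independence this reads
$$\sum_kW(\theta a_k,h_k)\to J(h),\qquad W(\tau,y)=-\log\frac{\expec e^{-\tau|\xi-y|^q}}{\expec e^{-\tau|\xi|^q}}.$$
Here $W\geq0$, and $W(\tau,y)\to|y|^p$ as $\tau\to\infty$. The numerator is even in $y$. Its second derivative in $y$ is jointly continuous in $(\tau,y)$, and at $y=0$ it equals $-\int\rho'(x)\,\partial_xe^{-\tau|x|^q}dx<0$. So $W(\tau,y)\geq cy^2$ for small $|y|$, uniformly in $\tau\in[2^{-1-\delta q},1]$. For $\theta=2^{j(1+\delta q)}$ and $k\in\Lambda_j$ the number $\theta a_k$ lies in this interval. Since $h_k\to0$, we get $J(h)\geq J(P_nh)+c\limsup_jS_j(h)$ for every $n$. Hence $S_j(h)\to0$.

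\emph{Sufficiency.} We first show that for all small $\epsilon$
\begin{equation}
\label{eq:uniform}
I_\epsilon(g/2)\leq C\quad\textrm{whenever}\quad J(g)\leq1\ \textrm{ and }\ \sup_jS_j(g)\leq1.
\end{equation}
Put $N=\epsilon^{-1/\delta}$ and $v=\epsilon^q=N^{-\delta q}$. Since $\lambda$ is convex, so is $I_\epsilon$. It is thus enough to bound $I_\epsilon(g)$ when $g$ is supported either in $\{k\leq N\}$ or in $\{k>N\}$.

In the first case let $\nu$ be $\lambda$ conditioned on $B_\epsilon$. We have
$$e^{-I_\epsilon(g)}=\int\exp\Big(\sum_k\big(|u_k|^p-|u_k+g_k|^p\big)\Big)\nu(du).$$
Jensen's inequality, the symmetry of $\nu$ and Taylor's formula give
\begin{equation}
\label{eq:low}
I_\epsilon(g)\leq C\sum_{k\leq N}\Big(|g_k|^p+g_k^2\int|u_k|^{p-2}d\nu\Big).
\end{equation}
If $k<l$, $u\in B_\epsilon$ and $|u_k|>|u_l|$, then exchanging these two coordinates keeps $u$ in $B_\epsilon$. Hence $\int|u_k|^qd\nu$ is non-decreasing in $k$, and
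$$\int|u_k|^qd\nu\leq v\Big(\sum_{l\geq k}a_l\Big)^{-1}\leq C(k/N)^{\delta q}.$$
The density of $u_k$ under $\nu$ is $\rho$ times a non-increasing function of $|u_k|$, so all absolute moments of $u_k$ are bounded by those of $\xi$. By H\"older's inequality, $\int|u_k|^{p-2}d\nu\leq C(k/N)^\alpha$ for some $\alpha>0$. Summing \eqref{eq:low} over dyadic blocks yields $I_\epsilon(g)\leq C$.

Consider the second case. The function $-\log\Psi$ is convex, non-negative and non-increasing, and $-\log\Psi(v/4)\leq CN$ by Lemma \ref{lem:smallball}. Therefore
\begin{equation}
\label{eq:doubling}
\Psi(v'+w)\leq e^{CNw/v}\,\Psi(v')\qquad\textrm{for }v'\geq v/2,\ w\geq0.
\end{equation}
For $v'\in[v/2,v]$ let $\nu$ be $\lambda$ conditioned on $\{\norm u^q<v'\}$. If $k>N$, then $a_k\leq v/N$, and the density of $u_k$ under $\nu$ is at most
$$\frac{\prob(\sum_{l\neq k}a_l|\xi_l|^q<v')}{\Psi(v')}\,\rho\leq\frac{\Psi(v'+a_k)}{\prob(|\xi|\leq1)\Psi(v')}\,\rho\leq C\rho.$$
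The function $D(u)=\frac12(\norm{u+g}^q+\norm{u-g}^q)-\norm u^q$ is a sum of non-negative terms, one for each coordinate. Since $y\mapsto\expec|\xi+y|^q$ is even and of class $C^2$, and $|g_k|\leq1$, we obtain
$$\int D\,d\nu\leq C\sum_{k>N}a_kg_k^2\leq C_1v/N,$$
where $C_1$ does not depend on $v'$. For large $N$ we may take $v'=v(1-2C_1/N)$. With $\nu$-probability at least $\frac12$ we then have $D\leq v-v'$, and so $u\in B_\epsilon(g)\cup B_\epsilon(-g)$. By symmetry and \eqref{eq:doubling}, $\lambda(B_\epsilon(g))\geq\Psi(v')/4\geq c\lambda(B_\epsilon)$. This proves \eqref{eq:uniform}.

Now let $J(h)<\infty$, $S_j(h)\to0$ and $0<\theta<1$. For large $n$, \eqref{eq:uniform} applies to $g=2(h-P_nh)/\theta$. We write $h$ as a convex combination of $P_nh/(1-\theta)$ and $g/2$. Lemma \ref{lem:liminf}(1) gives
$$\limsup_{\epsilon\to0}I_\epsilon(h)\leq(1-\theta)^{1-p}J(h)+C\theta.$$
Letting $\theta\to0$ and using Lemma \ref{lem:liminf}(2), we see that $h$ is regular.
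\end{proof}

When $\Phi$ is locally Lipschitz, a minimizer of $F$ is smoother than a general element of $B^s_p$. The next theorem determines when this gain is sufficient.

\begin{theorem}
\label{thm:threshold}
Let $p>2$, and let the balls in $X=B^t_q(\T^d)$ be defined by any norm equivalent to \eqref{eq:norm}.
\begin{itemize}
\item[(1)] If $p<3+2\delta$, then for every locally Lipschitz $\Phi$ satisfying (B), MAP estimates exist and are exactly the minimizers of $F$. For $q>1$ and the norm \eqref{eq:norm}, this also holds when $p=3+2\delta$.
\item[(2)] If $p>3+2\delta$, there is a linear problem with $M=1$ whose posterior has a unique $E_0$-weak MAP estimate and no MAP estimate.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Let $\hat u$ minimize $F$. Varying $\hat u$ in a direction $v\in E_0$ and using the Lipschitz bound gives $|\sum_k|\hat u_k|^{p-2}\hat u_kv_k|\leq C\norm v$. Hence the sequence $(a_k^{-1/q}|\hat u_k|^{p-1})_k$ belongs to $\ell^{q'}$. Let $b_j$ be the $\ell^{q'}$ norm of its restriction to $\Lambda_j$. The $b_j$ are bounded, and $b_j\to0$ if $q>1$. By H\"older's inequality,
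$$\sum_{k\in\Lambda_j}|\hat u_k|^{p-1}\leq2^{-j\delta}b_j.$$
For $p\leq3$ this gives $(\hat u_k)\in\ell^{p-1}\subset\ell^2$. For $p>3$, another application of H\"older's inequality gives
$$S_j(\hat u)\leq2^{j(p-3-2\delta)/(p-1)}\,b_j^{2/(p-1)}.$$
Thus $\sum_k\hat u_k^2<\infty$ whenever $p<3+2\delta$, and $\hat u$ is regular by Proposition \ref{prop:regular}. In the endpoint case $S_j(\hat u)\to0$, and Theorem \ref{thm:besov_regular} applies. The claim follows from Theorem \ref{thm:variational}.

(2) Choose $\beta$ with $(1+\delta)/(p-1)<\beta<\frac12$. Given signs $\sigma_k=\pm1$, set $h_k=\sigma_k2^{-j\beta}$ for $k\in\Lambda_j$. Then $J(h)<\infty$. Define
\begin{equation}
\label{eq:operator}
Au=p\sum_k|h_k|^{p-2}h_ku_k,\qquad m=Ah+1.
\end{equation}
The part of $A$ that comes from $\Lambda_j$ has norm $O(2^{j(1+\delta-\beta(p-1))})$, so $A\in X^*$. We have $\Phi'(h)=-A$, and $A$ is a subgradient of $J$ at $h$. By strict convexity $h$ is the only minimizer of $F$. In view of Theorem \ref{thm:variational}, it remains to find signs for which $h$ is not regular. We choose them independently and uniformly at random.

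Let $N=2^j$ be large, $\eta=N^{-\beta}$ and $L=1/\rho(3)\geq1$. Put $\epsilon_j=c_2N^{-\delta}$. By equivalence of the norms we can fix $c_2$, independently of $j$, so small that every $u\in B_{\epsilon_j}$ has at most $N/(16L)$ indices $k\in\Lambda_j$ with $|u_k|>1$. By Lemma \ref{lem:smallball} we can then fix $r_0\in(0,\frac12)$, independently of $j$, so small that
\begin{equation}
\label{eq:bad}
2^N\big(4r_0\rho(0)\big)^{N/4}\leq e^{-N}\lambda(B_{\epsilon_j}).
\end{equation}

For $k\in\Lambda_j$ the variable $\xi_k-h_k$ has the density $g=\frac12(\rho(\cdot+\eta)+\rho(\cdot-\eta))$. It is even, and for small $\eta$ it is unimodal, because $\rho$ is concave near the origin. Let $c_0=\min_{[r_0/2,3]}|\rho'|$ and $z=c_0\eta^2$. We have $g\prec\rho$, and for $r_0\leq r\leq2$
\begin{equation}
\label{eq:slack}
\int_{-r}^r(\rho-g)=\int_0^\eta\big(\rho(r-x)-\rho(r+x)\big)dx\geq z.
\end{equation}
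Let $\omega$ be the even function that vanishes on $[0,r_0]$, increases linearly to $1$ on $[r_0,2r_0]$, equals $1$ on $[2r_0,1]$ and equals $-L$ on $(1,\infty)$. For large $j$ the function $\tilde g=(1+z\omega)g$ is positive and unimodal, since $g'\leq-c_0$ on $[r_0,2r_0]$. Moreover, $\int_{-r}^r\omega g\leq1$ for all $r$, and this integral is non-positive for $r\leq r_0$ and for $r\geq2$. Together with \eqref{eq:slack} this shows that $\tilde g\prec\rho$.

Now fix the signs outside $\Lambda_j$, and let $h'$ be $h$ with the coordinates in $\Lambda_j$ set to zero. For $n\geq2N$ and $\epsilon<\epsilon_j$, the average of $\prob(U_n\in B_\epsilon(h))$ over the signs in $\Lambda_j$ is $Q_\epsilon(h';g_1,\dots,g_n)$, where $g_k=g$ for $k\in\Lambda_j$ and $g_k=\rho$ otherwise. The points $y$ having more than $N/4$ indices $k\in\Lambda_j$ with $|y_k|<2r_0$ contribute at most the left-hand side of \eqref{eq:bad}. At any other point of the domain of integration, $\omega(y_k)=1$ for at least $N/2$ indices in $\Lambda_j$, and $\omega(y_k)<0$ for at most $N/(16L)$ of them. There we have, for large $j$,
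$$\sum_{k\in\Lambda_j}\log(1+z\omega(y_k))\geq\frac N2\cdot\frac z2-\frac N{16L}\cdot2Lz=\frac{Nz}8.$$
We replace $g$ by $\tilde g$ and apply Lemma \ref{lem:comparison}. This bounds the average by
$$e^{-Nz/8}\,\prob(U_n\in B_\epsilon)+e^{-N}\lambda(B_{\epsilon_j}).$$
Passing to the limit as in Lemma \ref{lem:limit} and averaging over the other signs gives
$$\expec_\sigma\exp(-I_{\epsilon_j}(h))\leq\exp(-c_0N^{1-2\beta}/8)+e^{-N}.$$
The right-hand side is summable in $j$. Hence $I_{\epsilon_j}(h)\to\infty$ for almost every choice of signs.
\end{proof}

\begin{remark}
\label{rem:hb}
For $q=p$ the posterior in Theorem \ref{thm:threshold}(2) lies within the framework of \cite{HB15}, with the space $E=B_p^{ps-(p-1)t}(\T^d)$ used there. The assumptions are checked in \cite[Sec.~5]{HB15} for all $p>1$, with one exception. Continuity of the logarithmic derivative $\beta^\lambda_v(u)=-p\sum_k|u_k|^{p-2}u_kv_k$, $v\in E$, is stated only for $p\leq2$. In our coordinates $\norm v_E^p=\sum_ka_k^{1-p}|v_k|^p$, and for $p>2$ the mean value theorem and H\"older's inequality give
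$$|\beta^\lambda_v(u)-\beta^\lambda_v(u')|\leq p(p-1)\big(\norm u+\norm{u'}\big)^{p-2}\norm{u-u'}\norm v_E.$$
So \cite[Cor.~2]{HB15} applies, and $h$ is a weak MAP estimate in precisely the sense of that paper.
\end{remark}

\begin{remark}
Consider the endpoint $p=3+2\delta$ with the norm \eqref{eq:norm}. For $q=1$, the choice $h_k=2^{-j/2}$, $k\in\Lambda_j$, in \eqref{eq:operator} gives a bounded $A$ and $S_j(h)=1$. Thus the restriction $q>1$ is needed. For any $q$, the choice $h_k=(j+1)^{-1/2}2^{-j/2}$ gives a bounded $A$ and a MAP estimate with $\sum_kh_k^2=\infty$. By Shepp's theorem \cite{She65}, every non-zero translate of $\mu$ along such an $h$ is singular to $\mu$. Hence a MAP estimate need not belong to the set $D(\mu)$ of directions of differentiability, a point raised in \cite[Sec.~7]{HB15}.
\end{remark}

\section{Example 2: Skewed prior}
\label{sec:skew}

By Theorem \ref{thm:variational}(2), the Besov posteriors without a MAP estimate have no $X$-weak MAP estimate either. One may ask whether convexity at least forces $X$-weak estimates to be strong. It does not.

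Let $V(x)=x^2$ for $x\leq0$ and $V(x)=2x^2$ for $x\geq0$. Let $\lambda$ be the series prior on $X_0$ with $\rho\propto e^{-V}$, and put $J(u)=\sum_kV(u_k)$. The measure $\lambda$ is convex, and $J$ has compact sublevel sets. We define $I_\epsilon$ as in Section \ref{sec:balls}.

\begin{proposition}
We have $I_\epsilon(h)\to J(h)$ for every $h\in X_0$. In particular, for $\Phi=0$ the origin is an $X_0$-weak MAP estimate. However, no posterior has a MAP estimate.
\end{proposition}

\begin{proof}
The last claim is Lemma \ref{lem:asymmetric}. By \eqref{eq:product},
$$I_\epsilon(h)=\sum_kW(2^k\epsilon,h_k),\qquad W(r,y)=-\log\frac{\prob(|\xi-y|<r)}{\prob(|\xi|<r)},$$
and $W(r,y)\to V(y)$ as $r\to0$. With $b(r)=C\min(r,1/r)$ we have
$$|\partial_yW(r,0)|=\frac{|\rho(r)-\rho(-r)|}{\prob(|\xi|<r)}\leq b(r),\qquad W(r,y)\geq-\log\frac{\min(1,2r\rho(0))}{\prob(|\xi|<r)}\geq-b(r).$$
The function $W(r,\cdot)$ is convex. Also, $V(x+y)\leq V(x)+yV'(x)+2y^2$ and Jensen's inequality give $W(r,y)\leq y\,\partial_yW(r,0)+2y^2$. Consequently,
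$$-b(r)\min(|y|,1)\leq W(r,y)\leq b(r)|y|+2y^2.$$
The sums $\sum_kb(2^k\epsilon)$ are bounded uniformly in $\epsilon$. If $J(h)<\infty$, the tails of the series for $I_\epsilon(h)$ are therefore uniformly small. If $J(h)=\infty$, they are uniformly bounded below. In both cases $I_\epsilon(h)\to J(h)$.
\end{proof}

Thus an everywhere defined and coercive Onsager--Machlup functional does not guarantee a MAP estimate, even for a convex measure. Compare the question on coercivity in \cite[Sec.~6]{Lam23}.

\section{Discussion and Conclusions}

For series priors we have determined how far the variational description of \cite{HB15} extends from weak to strong MAP estimates. With continuous log-concave coefficients it extends to all spaces and potentials exactly under condition (L), and it always extends for Gaussian scale mixtures. For the $B^s_p$ prior on $B^t_p$ there are two thresholds. The description holds for all continuous potentials satisfying (B) if and only if $p\leq2$, and for all linear problems if and only if $p\leq3+2\delta$. For every $p$ the minimizers of the Tikhonov functional are the generalized MAP estimates, so they keep a probabilistic meaning when MAP estimates fail to exist.

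Some questions are not resolved here. Our positive results use independence of the coefficients. Remark \ref{rem:hb} shows that convexity, symmetry and differentiability do not suffice for a general prior, but we have no replacement for (L) outside the class of series priors. The classification also leaves out unimodal densities that are neither log-concave nor Gaussian mixtures. Finally, we do not know whether the endpoint $p=3+2\delta$ in Theorem \ref{thm:threshold} is stable under equivalent renorming.

\end{document}
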